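\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\LR}[1]{\langle #1\rangle}

\title[Norm inflation without power series]{Norm inflation for nonlinear Schr\"odinger equations without power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishimoto proved norm inflation in Sobolev spaces of negative order for Schr\"odinger equations with polynomial nonlinearity on $\R^{d_1}\times\T^{d_2}$.
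We give a short proof of his two main theorems in their full range, including the critical and subcritical cases and nonlinearities with several terms.
The solution is not expanded in a series.
Instead, a continuity argument in one algebra norm gives an asymptotic formula for its low frequencies.
Every case follows from this formula, with one family of initial data and three choices of parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z=\R^{d_1}\times\T^{d_2}$, where $\T=\R/2\pi\Z$ and $d=d_1+d_2\ge1$.
This note concerns the Cauchy problem
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
i\partial_tu+\Delta u&=F(u),\qquad (t,x)\in[0,T]\times Z,\\
u(0,x)&=\phi(x),
\end{aligned}
\right.
\end{equation}
for a polynomial of degree $p\ge2$ with complex coefficients,
\[
F(u)=\sum_{m=2}^pF_m(u),\qquad F_m(u)=\sum_{q=0}^m\nu_{m,q}u^q\bar u^{m-q},\qquad F_p\not\equiv0.
\]
We say that $F$ \emph{contains} the monomial $u^q\bar u^{m-q}$ if $\nu_{m,q}\ne0$, and call this monomial \emph{mixed} if $0<q<m$.

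As in \cite{K19}, \emph{norm inflation in $H^s(Z)$}, abbreviated NI$_s$, is the following property.
For every $\delta>0$, problem \eqref{NLS} has a smooth solution on some interval $[0,T]$, with $\phi\in H^\infty$, such that
\[
\|\phi\|_{H^s}<\delta,\qquad 0<T<\delta,\qquad \|u(T)\|_{H^s}>\delta^{-1}.
\]
The scaling index of a nonlinearity of degree $p$ is denoted by
\[
s_c(d,p):=\tfrac d2-\tfrac2{p-1}.
\]

Our purpose is to give a simpler proof of two theorems of Kishimoto.
The first deals with a single monomial.

\begin{thm}[{\cite[Theorem~1.1]{K19}}]\label{thm:single}
Let $F(u)=\nu u^q\bar u^{p-q}$ with $\nu\ne0$, $p\ge2$ and $0\le q\le p$.
Each of the following conditions implies NI$_s$ for \eqref{NLS}.
\begin{enumerate}
\item $s<\min\{s_c(d,p),0\}$.
\item $s=s_c(d,p)=-\frac d2$, i.e., $(d,p,s)=(1,3,-\frac12)$ or $(2,2,-1)$.
\item $d=1$, $p=2$, $q\in\{0,2\}$ and $s<-1$.
\item $Z=\R^d$, $d\le3$, $(p,q)=(2,1)$ and $s<-\frac14$.
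\item $d_2\ge1$, $d\le3$, $(p,q)=(2,1)$ and $s<0$.
\item $Z=\T$, $p=4$, $q\in\{1,2,3\}$ and $s<0$.
\end{enumerate}
\end{thm}

Several methods lead to results of this kind.
For gauge-invariant powers, Christ, Colliander and Tao \cite{CCT03} compared the equation with its dispersionless limit.
Carles, Dumas and Sparber \cite{CDS12} and Carles and Kappeler \cite{CK17} used geometric optics, in which resonant high frequencies create a zero mode.

The proof in \cite{K19} follows a third method.
Bejenaru and Tao \cite{BT06} expanded the solution in powers of the data and deduced ill-posedness from a transfer to low frequencies in the first nonlinear term.
Iwabuchi and Ogawa \cite{IO15} obtained norm inflation for $u^2$ and $\bar u^2$ by summing this series in modulation spaces, and Iwabuchi and Uriya \cite{IU15} treated $u\bar u$.
For the cubic equation, Oh \cite{O17} simplified the method by working in the Wiener algebra $\F L^1$ and indexing the series by trees.
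Okamoto \cite{Ok17} handled general monomials and dispersion relations in $L^2\cap\F L^1$; it is noted in \cite{K19} that Theorem~\ref{thm:single} also follows from his results.
These proofs of norm inflation estimate every term of the series, as do later ones such as \cite{BC20,WZ24}.

The closest precedent for our argument is the treatment of the cubic equation in $H^{-1/2}(\T)$ by Oh and Wang \cite[Section~3.3]{OW18}.
They bound the solution itself in $\F L^1$ and $\F L^\infty$ and compare its low frequencies with those of the dispersionless solution, which they then expand in a power series.
We use the same two norms, merged into one, but compare the solution with an explicit sum of six modulated plane waves.
This comparison needs no series.
It also remains valid on the longer, dispersive time scales of (iv)--(vi), and it applies to any polynomial $F$.
The second theorem therefore requires no further estimate.

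\begin{thm}[{\cite[Theorem~1.2]{K19}}]\label{thm:multi}
Suppose that $Z\ne\T$ or that $F$ does not contain $u\bar u$.
Then NI$_s$ holds for \eqref{NLS} as soon as some monomial contained in $F$ satisfies one of the conditions of Theorem~\ref{thm:single}.

If $Z=\T$ and $F$ contains $u\bar u$, each of the following conditions implies NI$_s$.
\begin{enumerate}
\item $s<0$, and either $p\ge5$ or $F$ contains a mixed quartic monomial.
\item $s<-\frac16$, $p=4$, and $F$ contains no mixed quartic monomial.
\item $s\le-\frac12$ and $p=3$.
\item $s<0$ and $p=2$.
\end{enumerate}
\end{thm}

Section~\ref{sec:strategy} explains the idea and compares it with the series method.
Section~\ref{sec:single} contains all the analysis, carried out for general $F$, and proves Theorem~\ref{thm:single}.
Section~\ref{sec:multi} deduces Theorem~\ref{thm:multi} by comparing exponents.

\section{Strategy for proof}\label{sec:strategy}

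In \cite{K19,O17,Ok17} one writes $u=\sum_kU_k[\phi]$, with $U_k$ homogeneous of degree $k$, and shows that one term dominates all the others in $H^s$.
This takes a combinatorial bound for the number of terms in $U_k$, a bound for the Fourier support of $U_k$, an $H^s$ estimate for every $k$, and a lower bound for the leading term.
In \cite{K19} the last step uses four families of data, and the proof of Theorem~\ref{thm:single} has seven cases.
For Theorem~\ref{thm:multi} the series is then constructed and estimated again.

Two observations make these steps unnecessary.
First, a lower bound for $\|u(T)\|_{H^s}$ only requires the values of $\wh u(T)$ on a box $Q$ around the origin.
No error has to be estimated in $H^s$, so its Fourier support is irrelevant.
We measure errors in the norm
\begin{equation}\label{norm}
\|f\|_Q:=\max\big\{\|\wh f\|_{L^1},\ |Q|\,\|\wh f\|_{L^\infty}\big\},
\end{equation}
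which is submultiplicative and controls both the lifespan and the pointwise values of $\wh u$.

Secondly, we give $Q$ width $A^2/N$ in the last direction and width $A$ in the others.
A free wave with frequencies in $Q\pm Ne_d$, where $e_d=(0,\dots,0,1)$, then has an envelope that neither moves nor spreads appreciably for $t\ll A^{-2}$.
The solution will thus be close to $R\chi(x)P(N^2t,Nx_d)$, with $\chi$ a fixed real envelope and $P$ a free wave on $\T$.
Since $\chi$ is real, it factors out of each $F_m$.
All that matters about $F_m$ is then the average of $F_m(P)$ over $[0,N^2T]\times\T$.
The limit $N^2T\to0$ gives (i)--(iii) of Theorem~\ref{thm:single}, and the limit $N^2T\to\infty$ gives (iv)--(vi).

\begin{rem}
Several ingredients are borrowed.
The form of the approximate solution is that of geometric optics \cite{CDS12,CK17}.
Data made of frequency boxes, including a box of width $1/N$ for $u\bar u$, are used in \cite{K19,Ok17}.
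The quartic resonance in Lemma~\ref{lem:phase} and the idea of rotating the phase of the data come from \cite{K19}.
The choice of $T$ as a minimum in Case~1 below follows \cite{Ok17}.
What we add is the reduction of all cases to the single formula \eqref{formula}, together with its direct proof.
No result of the cited papers is used.
\end{rem}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

Throughout this section $F$ is a general polynomial as in \eqref{NLS}.
Implicit constants depend only on $d$, $F$ and $s$, unless a subscript indicates otherwise.
We equip $\wh Z=\R^{d_1}\times\Z^{d_2}$ with the product of Lebesgue and counting measure, and normalize so that
\[
f(x)=\int_{\wh Z}\wh f(\xi)e^{ix\cdot\xi}\,d\xi,\qquad
\wh{fg}=\wh f*\wh g,\qquad
\|f\|_{H^s}=\|\LR{\xi}^s\wh f\|_{L^2}.
\]
The last variable $x_d$ is periodic exactly when $d_2\ge1$.

We need only the classical local theory.
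For $\phi\in H^\infty$ there is a unique maximal solution $u\in C([0,T^*);H^\infty)$, and if $T^*<\infty$ then $\|\wh u(t)\|_{L^1}$ is unbounded.
This follows by contraction in $H^d$ and Gronwall's inequality in each $H^k$, using $\|\wh f\|_{L^1}\lesssim\|f\|_{H^d}$ and
\[
\|fg\|_{H^k}\lesssim_k\|\wh f\|_{L^1}\|g\|_{H^k}+\|f\|_{H^k}\|\wh g\|_{L^1}.
\]

\begin{defn}\label{defn:data}
Let $N$ be a positive integer, $1\le A\le N/p$, $R>0$, and let $z\in\mathbb{C}$ with $|z|=1$.
Put
\[
Q:=\big\{\xi\in\wh Z:\ |\xi_j|\le A\ (j<d),\ |\xi_d|\le A^2/N\big\},\qquad
\wh\chi:=|Q|^{-1}\mathbf 1_Q.
\]
With $K:=\{\pm1,\pm2,\pm3\}$, define
\[
P(\tau,y):=z\sum_{k\in K}e^{i(ky-k^2\tau)},\qquad
w(t,x):=R\chi(x)P(N^2t,Nx_d).
\]
Let $u$ be the maximal solution with data $\phi:=w(0)\in H^\infty$.
For $T>0$, set
\[
\theta:=T(A^2+R+R^{p-1}).
\]
\end{defn}

The function $\chi$ is real because $Q=-Q$.
Since $\wh\phi$ is supported in $\{|\xi_d|\ge N/2\}$, we have
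\begin{equation}\label{input}
\|\phi\|_{H^s}\lesssim RN^s|Q|^{-1/2}\qquad(s<0).
\end{equation}

The norm \eqref{norm} is invariant under complex conjugation, under $e^{it\Delta}$, and under multiplication by $e^{ikNx_d}$, $k\in\Z$.
As $\|\chi\|_Q=1$, we have $\|w(t)\|_Q\le6R$.
Young's inequality gives $\|fg\|_Q\le\|f\|_Q\|g\|_Q$.
Hence, for a constant $C_F$ depending only on $F$,
\begin{equation}\label{lip}
\|F(f)-F(g)\|_Q\le C_F(R+R^{p-1})\|f-g\|_Q
\qquad\text{if }\|f\|_Q,\|g\|_Q\le7R.
\end{equation}

We first show that $u$ stays close to $w$.

\begin{lem}\label{lem:approx}
If $\theta\le(14C_F)^{-1}$, then $T<T^*$, and for $0\le t\le T$ we have
\[
\|u(t)\|_Q\le7R,\qquad \|u(t)-w(t)\|_Q\lesssim\theta R.
\]
\end{lem}

\begin{proof}
By Duhamel's formula,
\[
\|u(t)-e^{it\Delta}\phi\|_Q\le G(t):=\int_0^t\|F(u(t'))\|_Q\,dt'.
\]
The function $G$ is finite and continuous on $[0,T^*)$, because each term of $F$ has at least two factors and $\|fg\|_Q\lesssim_Q\|f\|_{H^d}\|g\|_{H^d}$.
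Let $t\in[0,T]\cap[0,T^*)$.
If $G(t)\le R$, then $\|u\|_Q\le7R$ on $[0,t]$, and \eqref{lip} with $g=0$ gives
\[
G(t)\le7C_F\theta R\le R/2.
\]
Since $G(0)=0$, continuity shows that these bounds hold for all such $t$.
In particular $\|\wh u(t)\|_{L^1}\le7R$, so $T<T^*$.

It remains to compare $e^{it\Delta}\phi$ with $w(t)$.
The Fourier transform of their difference is
\[
zR\sum_{k\in K}\big(e^{-it|\xi|^2}-e^{-itk^2N^2}\big)\wh\chi(\xi-kNe_d).
\]
If $\eta:=\xi-kNe_d\in Q$, then $|\xi|^2-k^2N^2=2kN\eta_d+|\eta|^2=O(A^2)$.
Therefore $\|e^{it\Delta}\phi-w(t)\|_Q\lesssim TA^2R\le\theta R$.
\end{proof}

The low frequencies of $u$ are described by the averages
\[
h_m(\tau):=\frac1{2\pi\tau}\int_0^\tau\!\!\int_0^{2\pi}F_m\big(P(\sigma,y)\big)\,dy\,d\sigma,\qquad\tau>0.
\]
These functions are bounded and do not depend on $N$, $A$ or $R$.

\begin{lem}\label{lem:low}
Fix $z$, and let $A,R,T$ depend on $N$ so that $\theta\to0$ as $N\to\infty$.
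Assume that either $R\to\infty$ and $m=p$, or $R\to0$ and $m=2$.
If $h_m(N^2T)$ has a non-zero limit, then for large $N$ the solution exists on $[0,T]$ and
\begin{equation}\label{output}
\|u(T)\|_{H^s}\gtrsim_z TR^m|Q|^{-1}\|\LR{\xi}^s\|_{L^2(Q)},
\end{equation}
where the constant may also depend on that limit.
\end{lem}

\begin{proof}
Existence follows from Lemma~\ref{lem:approx}.
Let $\xi\in Q$.
The function $\wh{\chi^n}$ is supported in $\{|\eta_d|\le nA^2/N\}$, and $(p+1)A^2/N<N$.
Hence
\begin{equation}\label{separate}
\wh{\chi^n}(\xi-kNe_d)=0\qquad\text{for }k\in\Z\setminus\{0\},\ 1\le n\le p.
\end{equation}
In particular $\wh\phi(\xi)=0$, and Duhamel's formula reads
\[
i\wh u(T,\xi)=\int_0^Te^{-i(T-t)|\xi|^2}\wh{F(u)}(t,\xi)\,dt.
\]
The exponential equals $1+O(\theta)$.
Our assumption gives $R^2+R^p\lesssim R^m$, so \eqref{lip} and Lemma~\ref{lem:approx} imply
\[
\|F(u)\|_Q\lesssim R^m,\qquad \|F(u)-F(w)\|_Q\lesssim\theta R^m.
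\]
The integrand is therefore $\wh{F(w)}(t,\xi)+O(\theta R^m|Q|^{-1})$.

Since $\chi$ is real, $F_n(w)=R^n\chi^nF_n(P(N^2t,Nx_d))$.
Here $F_n(P(\tau,y))$ is a trigonometric polynomial in $y$, and by \eqref{separate} only its constant term contributes at $\xi$.
We obtain
\begin{equation}\label{formula}
i\wh u(T,\xi)=T\sum_{n=2}^pR^nh_n(N^2T)\,\wh{\chi^n}(\xi)+O\big(\theta TR^m|Q|^{-1}\big),\qquad\xi\in Q.
\end{equation}

For $n\ne m$ we have $R^n=o(R^m)$ and $\|\chi^n\|_Q\le1$, so these terms are $o(TR^m|Q|^{-1})$ uniformly on $Q$.
For the remaining term, note that $|Q\cap(\xi+Q)|\ge2^{-d}|Q|$ when $\xi\in Q$, as one checks in each coordinate, continuous or discrete.
Thus $\wh\chi*\wh\chi\ge2^{-d}\wh\chi$, and by induction $\wh{\chi^m}\ge2^{-d(m-1)}\wh\chi$.
It follows that $|\wh u(T,\xi)|\gtrsim TR^m|Q|^{-1}$ on $Q$ for large $N$, which gives \eqref{output}.
\end{proof}

The phase $z$ serves to prevent cancellation between monomials of equal degree.

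\begin{lem}\label{lem:phase}
\leavevmode
\begin{enumerate}
\item There is $z$ such that $h_p(\tau)$ has a non-zero limit as $\tau\to0$.
\item If $m\in\{2,4\}$ and $F$ contains a mixed monomial of degree $m$, there is $z$ such that $h_m(\tau)$ has a non-zero limit as $\tau\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_{m,q}$ be the set of $\mathbf k\in K^m$ with $\sum_{j\le q}k_j=\sum_{j>q}k_j$, and put $\omega_q(\mathbf k):=\sum_{j\le q}k_j^2-\sum_{j>q}k_j^2$.
Multiplying out, we find
\[
h_m(\tau)=\sum_{q=0}^m\nu_{m,q}z^{2q-m}\sum_{\mathbf k\in S_{m,q}}\frac1\tau\int_0^\tau e^{-i\sigma\omega_q(\mathbf k)}\,d\sigma.
\]
The inner sum tends to $\#S_{m,q}$ as $\tau\to0$, and to $\#\{\mathbf k\in S_{m,q}:\omega_q(\mathbf k)=0\}$ as $\tau\to\infty$.
A non-zero Laurent polynomial in $z$ cannot vanish on the whole unit circle.
So it suffices to show that the relevant set is non-empty for some $q$ with $\nu_{m,q}\ne0$.

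(i) Concatenating pairs $(1,-1)$ and, for odd $p$, one triple $(2,-1,-1)$ gives an element of $K^p$ with sum zero.
Reversing the signs of its last $p-q$ entries gives an element of $S_{p,q}$, for any $q$.

(ii) Take $\mathbf k=(1,\dots,1)$ for $(m,q)=(2,1)$ and $(4,2)$, $\mathbf k=(3,2,2,-1)$ for $(4,1)$, and $\mathbf k=(2,2,-1,3)$ for $(4,3)$.
\end{proof}

It remains to choose $A$, $R$ and $T$.

\begin{prop}\label{prop:main}
NI$_s$ holds for \eqref{NLS} in each of the following cases.
\begin{itemize}
\item[\textup{(1)}] $s<\min\{s_c(d,p),0\}$; or $s=s_c(d,p)=-\frac d2$; or $(d,p)=(1,2)$ and $s<-1$.
\item[\textup{(2)}] $Z=\R^d$, $F$ contains $u\bar u$, and $s<-\frac14$.
\item[\textup{(3)}] $d_2\ge1$, $p\in\{2,4\}$, $F$ contains a mixed monomial of degree $p$, and $s<0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $N\to\infty$ and $L:=\log\log N$.
Each choice below satisfies $1\le A\le N/p$ and $T\le\theta\le3/L$ for large $N$.
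We must show that $\|\phi\|_{H^s}\to0$ and $\|u(T)\|_{H^s}\to\infty$.

\medskip
\underline{Case 1}. Take
\[
A=L^{3/s}N,\qquad R=L^{-1}N^{-s}|Q|^{1/2},\qquad T=L^{-1}\min\{R^{1-p},N^{-2}\}.
\]
Then $\|\phi\|_{H^s}\lesssim L^{-1}$ by \eqref{input}.
Write $X\approx Y$ if $L^{-C}\le X/Y\le L^C$ for some constant $C$ and all large $N$.
With $s_c=s_c(d,p)$, we have
\[
|Q|\approx N^d,\qquad R\approx N^{\frac d2-s},\qquad R^{p-1}\approx N^{2+(p-1)(s_c-s)}.
\]
Since $R\to\infty$ and $N^2T\to0$, estimate \eqref{output} holds with $m=p$ and with $z$ from Lemma~\ref{lem:phase}~(i).

If $s<s_c$, then $T=L^{-1}R^{1-p}$ for large $N$.
As $\LR{\xi}^s\gtrsim A^s$ on $Q$, we get
\[
\|u(T)\|_{H^s}\gtrsim L^{-1}R|Q|^{-1/2}A^s=L^{-2}(A/N)^s=L.
\]

If $s\ge s_c$, then $T\approx N^{-2}$.
As $Q$ contains $\{\xi\in\wh Z:|\xi|\le\sqrt N\}$, we get
\[
\|u(T)\|_{H^s}\gtrsim L^{-C}N^{p(\frac d2-s)-d-2}\|\LR{\xi}^s\|_{L^2(|\xi|\le\sqrt N)}.
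\]
For $s=s_c=-\frac d2$, the exponent of $N$ is $(p-1)d-2=0$ and the last factor is $\gtrsim\sqrt{\log N}$.
For $(d,p)=(1,2)$ and $s<-1$, the exponent is $-2s-2>0$ and the last factor is $\gtrsim1$.
In both situations the right-hand side tends to infinity.

\medskip
\underline{Case 2}. Take
\[
A=1,\qquad R=LN^{-1/4},\qquad T=L^{-1},
\]
so that $|Q|=2^d/N$.
Since $R\to0$ and $N^2T\to\infty$, estimate \eqref{output} holds with $m=2$ and with $z$ from Lemma~\ref{lem:phase}~(ii).
Together with \eqref{input}, this gives
\[
\|\phi\|_{H^s}\lesssim LN^{s+\frac14}\to0,\qquad \|u(T)\|_{H^s}\gtrsim TR^2N^{1/2}=L.
\]

\medskip
\underline{Case 3}. Take
\[
A=1,\qquad R=L^2,\qquad T=L^{-1}R^{1-p}.
\]
Now $\xi_d$ is an integer, so $\xi_d=0$ on $Q$ and $|Q|\sim1$.
Since $R\to\infty$ and $N^2T\to\infty$, estimate \eqref{output} holds with $m=p$ and with $z$ from Lemma~\ref{lem:phase}~(ii).
Hence
\[
\|\phi\|_{H^s}\lesssim L^2N^s\to0,\qquad \|u(T)\|_{H^s}\gtrsim TR^p=L.\qedhere
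\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Conditions (i)--(iii) fall under case (1) of Proposition~\ref{prop:main}, condition (iv) under case (2), and conditions (v) and (vi) under case (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

We check that Proposition~\ref{prop:main} covers all the stated cases.
The index $s_c(d,p)$ is strictly increasing in $p$, with $s_c(1,3)=-\frac12$ and $s_c(1,4)=-\frac16$.
It is non-negative if $p\ge5$, and also if $d\ge2$ and $p\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For the first assertion, suppose that $F$ contains a monomial of degree $m$ satisfying one of the conditions of Theorem~\ref{thm:single}.
In particular $s<0$.
If $m=p$, or if the condition is (iv), Proposition~\ref{prop:main} applies directly.
Otherwise $m<p$, and case (1) of the proposition applies because $s<s_c(d,p)$:
\begin{itemize}
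\item under (i) or (ii), $s\le s_c(d,m)<s_c(d,p)$;
\item under (iii), $s<-1<s_c(1,3)\le s_c(1,p)$;
\item under (v), $F$ contains $u\bar u$, so $Z\ne\T$; thus $d\ge2$ and $p\ge3$;
\item under (vi), $p\ge5$.
\end{itemize}

Now let $Z=\T$ and let $F$ contain $u\bar u$.
Condition (i) of Theorem~\ref{thm:multi} falls under case (1) if $p\ge5$, and under case (3) if $p=4$.
Conditions (ii) and (iii) fall under case (1), and condition (iv) under case (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT06} I.~Bejenaru and T.~Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J.~Funct.~Anal. \textbf{233} (2006), no.~1, 228--259.

\bibitem{BC20} D.G.~Bhimani and R.~Carles, \emph{Norm inflation for nonlinear Schr\"odinger equations in Fourier--Lebesgue and modulation spaces of negative regularity} (2020). \texttt{arXiv:2005.01465}

\bibitem{CDS12} R.~Carles, E.~Dumas, and C.~Sparber, \emph{Geometric optics and instability for NLS and Davey--Stewartson models}, J.~Eur.~Math.~Soc. \textbf{14} (2012), no.~6, 1885--1921.

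\bibitem{CK17} R.~Carles and T.~Kappeler, \emph{Norm-inflation with infinite loss of regularity for periodic NLS equations in negative Sobolev spaces}, Bull.~Soc.~Math.~France \textbf{145} (2017), no.~4, 623--642.

\bibitem{CCT03} M.~Christ, J.~Colliander, and T.~Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, preprint (2003). \texttt{arXiv:math/0311048}

\bibitem{IO15} T.~Iwabuchi and T.~Ogawa, \emph{Ill-posedness for the nonlinear Schr\"odinger equation with quadratic non-linearity in low dimensions}, Trans.~Amer.~Math.~Soc. \textbf{367} (2015), no.~4, 2613--2630.

\bibitem{IU15} T.~Iwabuchi and K.~Uriya, \emph{Ill-posedness for the quadratic nonlinear Schr\"odinger equation with nonlinearity $|u|^2$}, Commun.~Pure Appl.~Anal. \textbf{14} (2015), no.~4, 1395--1405.

\bibitem{K19} N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun.~Pure Appl.~Anal. \textbf{18} (2019), no.~3, 1375--1402. \texttt{arXiv:1806.10066}

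\bibitem{O17} T.~Oh, \emph{A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces}, Funkcial.~Ekvac. \textbf{60} (2017), no.~2, 259--277.

\bibitem{OW18} T.~Oh and Y.~Wang, \emph{On the ill-posedness of the cubic nonlinear Schr\"odinger equation on the circle}, An.~\c{S}tiin\c{t}.~Univ.~Al.~I.~Cuza Ia\c{s}i.~Mat.~(N.S.) \textbf{64} (2018), no.~1, 53--84. \texttt{arXiv:1508.00827}

\bibitem{Ok17} M.~Okamoto, \emph{Norm inflation for the generalized Boussinesq and Kawahara equations}, Nonlinear Anal. \textbf{157} (2017), 44--61.

\bibitem{WZ24} Y.~Wang and Y.~Zine, \emph{Norm inflation for the derivative nonlinear Schr\"odinger equation}, C.~R.~Math. \textbf{362} (2024), 1857--1871.

\end{thebibliography}

\end{document}
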